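\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An Elementary Proof of the Renewal-type Limit Theorem\\
for Continued Fractions with Even Partial Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of F.~Cellarosi's renewal-type limit theorem
\cite{Cellarosi} for the denominators of continued fractions with even
partial quotients. It applies to every absolutely continuous probability
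measure and gives the limit explicitly. For the Lebesgue measure we count
coprime pairs, as A.~Ustinov \cite{Ustinov} and F.~Boca and J.~Vandehey
\cite{BV} did. The general case follows because the expansion almost
restarts, with a uniformly distributed remainder, after each large partial
quotient. Neither mixing of a flow nor exponential sums are needed.
\end{abstract}

\section*{Introduction}
Every irrational $\alpha\in(0,1)$ has a continued fraction expansion with
even partial quotients (ECF), a notion due to F.~Schweiger \cite{Schweiger}.
Let $q_n$ be the denominators of its convergents and let $n_L$ be the first
index with $q_n>L$. F.~Cellarosi \cite{Cellarosi} proved that $q_{n_L}/L$ and
any fixed number of entries around the position $n_L$ have a joint limiting
distribution as $L\to\infty$. In his theorem $\alpha$ is distributed according
to the invariant measure $\mu$ of a jump transformation. His proof adapts the
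method of Ya.~Sinai and C.~Ulcigrai \cite{SU} for Euclidean continued
fractions and rests on the mixing of a special flow.

A second approach is by counting. It was introduced by A.~Ustinov
\cite{Ustinov} in the Euclidean case and carried over to ECF-expansions by
F.~Boca and J.~Vandehey \cite[Theorem 1.1]{BV}, who found the limit
explicitly, with an error term. Their theorem is stated for the Lebesgue
measure, which is special: the length of a cylinder depends only on $q_{n-1}$
and $q_n$. The $\mu$-measure of a cylinder depends also on the numerator
$p_n\equiv\pm q_{n-1}^{-1}\pmod{q_n}$. In the Euclidean case V.~Shur,
Ya.~Sinai and A.~Ustinov \cite[Proposition 3]{SSU} controlled the numerator by
means of Estermann's bound for Kloosterman sums.

Our contribution is to show that the Lebesgue case itself implies the general
one. Suppose that the $m$-th partial quotient of $\alpha$ is large, and let
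$\beta$ be the remainder after $m$ steps. Given the entries up to that partial
quotient, $\beta$ is almost uniformly distributed, and $q_{m+j}(\alpha)$ is
close to $q_m(\alpha)\,q_j(\beta)$ for all $j$ at once. We are thus back in
the Lebesgue case, with $L/q_m$ in place of $L$, and the limit is unchanged.
Almost every $\alpha$ has such a partial quotient, so the initial density is
forgotten. The proof uses only M\"obius inversion and standard measure theory,
and no result from the papers above. It gives no rate of convergence.

Section \ref{sec:prelim} fixes the notation and states the Main Theorem,
together with a more precise version of it. Section \ref{sec:count} treats the
Lebesgue measure by a shortened form of the count in \cite{Ustinov,BV}.
Section \ref{sec:reduction} contains the two lemmata on large partial
quotients, and both theorems are proven in Section \ref{sec:proof}.

\section{Preliminaries and Main Result}\label{sec:prelim}
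\subsection{ECF-expansions and the map $T$}
Put $\I=(0,1)\smallsetminus\mathbb{Q}$, $\N=\{1,2,\ldots\}$ and
$\Omega=\N\times\{\pm1\}$. For $\alpha\in\I$ there is exactly one way to write
$1/\alpha=2k+\xi\,T\alpha$ with $(k,\xi)\in\Omega$ and $T\alpha\in\I$. The pair
obtained in this way from $T^{n-1}\alpha$ is the $n$-th \emph{entry}
$\omega_n=(k_n,\xi_n)$ of $\alpha$. The convergents $p_n/q_n$ are given by
\begin{equation}\label{eq:rec}
p_n=2k_n\,p_{n-1}+\xi_{n-1}\,p_{n-2},\qquad
q_n=2k_n\,q_{n-1}+\xi_{n-1}\,q_{n-2},\qquad n\in\N,
\end{equation}
where $q_{-1}=p_0=0$ and $p_{-1}=q_0=\xi_0=1$. By induction, for $n\geq0$ we
have $p_{n-1}q_n-p_nq_{n-1}=\pm1$, the sum $q_{n-1}+q_n$ is odd, and
$q_{n-1}<q_n$. Likewise $p_n$ and $q_n-p_n$ are non-decreasing for $n\geq0$,
so that $0\leq p_n\leq q_n$.

The entries after and before time $n$ are recorded by the two numbers
\[
y_n=\xi_n\,T^n\alpha\in(-1,1),\qquad \eta_n=\frac{q_{n-1}}{q_n}\in[0,1).
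\]
By (\ref{eq:rec}), the second one satisfies
\begin{equation}\label{eq:eta}
\eta_0=0,\qquad \eta_n=\frac{1}{2k_n+\xi_{n-1}\,\eta_{n-1}}.
\end{equation}
In particular $\eta_n$ is small exactly when $k_n$ is large.

\subsection{Words and Cylinders}
A \emph{word} of length $n\geq1$ is a string
$w=(k_1,\xi_1,\ldots,k_{n-1},\xi_{n-1},k_n)$. Note that the last sign is left
out. A word determines $p_i$, $q_i$ and $\eta_i$ for $i\leq n$, and the map
\[
h_w(y)=\frac{1}{2k_1+\frac{\xi_1}{2k_2+\ldots+\frac{\xi_{n-1}}{2k_n+y}}}
=\frac{p_n+p_{n-1}\,y}{q_n+q_{n-1}\,y},\qquad -1<y<1.
\]
The \emph{cylinder} of $w$ is the open interval
$\C[w]=h_w\big((-1,1)\big)$. By induction on $n$, the cylinders of the words of
length $n$ are disjoint subintervals of $(0,1)$ which cover $\I$. A point
$\alpha\in\I$ lies in $\C[w]$ if and only if its expansion begins with $w$, and
then $\alpha=h_w(y_n)$. Since $|h_w'(y)|=(q_n+q_{n-1}y)^{-2}$, for bounded
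measurable $g$ we have
\begin{equation}\label{eq:cyl}
\int_{\C[w]}g\big(y_n(\alpha)\big)\de\alpha
=\int_{-1}^1\frac{g(y)\de y}{(q_n+q_{n-1}\,y)^2},\qquad
\big|\C[w]\big|=\frac{2}{q_n^2-q_{n-1}^2}\leq\frac{2}{q_n},
\end{equation}
where $|\cdot|$ denotes the Lebesgue measure. This is the ECF analogue of the
classical Brod\'en--Borel--L\'evy formula (see \cite{IK}).

\subsection{Main Result: the Renewal-type Theorem and its Explicit Form}
For $L>0$ let $n_L=\min\{n\in\N:\:q_n>L\}$. Let $\mu$ be the probability
measure on $(0,1)$ with density
$\frac{1}{\log3}\big(\frac{1}{3-\alpha}+\frac{1}{1+\alpha}\big)$.

\begin{maintheorem}[Cellarosi \cite{Cellarosi}]
Let $N_1,N_2\in\N$. There is a probability measure $\mathrm{P}_{N_1,N_2}$ on
$(1,\infty)\times\Omega^{N_1+N_2}$ such that, whenever $1\leq a<b\leq\infty$ and
$d=(d_j)_{-N_1<j\leq N_2}\in\Omega^{N_1+N_2}$,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\mu\Big(\Big\{\alpha:\:a<\frac{q_{n_L}}{L}<b,\
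\omega_{n_L+j}=d_j\ \text{for}\ {-N_1}<j\leq N_2\Big\}\Big)
=\mathrm{P}_{N_1,N_2}\big((a,b)\times\{d\}\big).
\end{equation}
\end{maintheorem}
The event in (\ref{eq:main}) includes the condition $n_L\geq N_1$, which says
that the entries in question exist. We shall see that this event can be read
off from the vector
\[
X_L(\alpha)=\Big(\frac{q_{n_L-1}}{L},\,\frac{q_{n_L}}{L},\,y_{n_L}\Big)\in\R^3.
\]
Let $\Lambda$ be the measure on $\R^3$ carried by the open set $D$ and given by
\[
\mathrm{d}\Lambda=\frac{4}{\pi^2}\,\frac{\mathrm{d}u\de v\de y}{(v+uy)^2},\qquad
D=\{(u,v,y):\:0<u<1<v,\ -1<y<1\}.
\]
Integrating in $y$ and $u$, we find that its $v$-marginal has density
$\frac{4}{\pi^2v}\log\frac{v+1}{v-1}
=\frac{8}{\pi^2}\sum_{j\text{ odd}}j^{-1}v^{-j-1}$ on $(1,\infty)$. Hence
$\Lambda(D)=\frac{8}{\pi^2}\sum_{j\text{ odd}}j^{-2}=1$.

\begin{theorem}\label{thm:X}
Let $\alpha$ be distributed according to any probability density $f$ on
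$(0,1)$. Then the law of $X_L(\alpha)$ converges weakly to $\Lambda$ as
$L\to\infty$.
\end{theorem}
For $f=1$ this limit was found by Boca and Vandehey \cite{BV}. Its
independence of $f$ is the property that A.~R\'enyi \cite{Renyi} called mixing
of a sequence. For Birkhoff sums such independence follows from a theorem of
G.~Eagleson \cite{Eagleson}. That argument needs asymptotic invariance under
the shift, whereas here the shift rescales $L$.

\section{Pairs of Denominators and the Lebesgue Case}\label{sec:count}
Let $\Pairs$ be the set of pairs of coprime integers $0<r<q$ with $r+q$ odd. Our
first Lemma says that a word is determined by its last two denominators. It is
the only part that we need of the description of successive convergents by
C.~Kraaikamp and A.~Lopes \cite{KL} (see also \cite[Section 3]{BV}).

\begin{lem}[Words and pairs]\label{lem:pairs}
The map $w\mapsto(q_{n-1},q_n)$, where $n$ is the length of $w$, is a bijection
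from the set of all words onto $\Pairs$.
\end{lem}
\begin{proof}
We saw after (\ref{eq:rec}) that the values lie in $\Pairs$. We show by
induction on $r$ that each $(r,q)\in\Pairs$ comes from exactly one word. If
$r=1$, the length must be $1$ and $q$ is even, so the word is $(q/2)$. If $r>1$,
the length must be at least $2$. As $q/r>1$ is not an integer, there is exactly
one way to write $q=2kr+\xi s$ with $(k,\xi)\in\Omega$ and $0<s<r$, and then
$(s,r)\in\Pairs$. By (\ref{eq:rec}), a word gives $(r,q)$ if and only if it is
obtained by appending $\xi,k$ to a word which gives $(s,r)$.
\end{proof}

From now on $\varphi:\R^3\to[0,1]$ is a continuous function whose support is a
compact subset of $D$. Then
\begin{equation}\label{eq:unfold}
\varphi(X_L)=\sum_{n\geq1}\varphi\Big(\frac{q_{n-1}}{L},\frac{q_n}{L},y_n\Big),
\end{equation}
because a non-zero term requires $q_{n-1}<L<q_n$, and so $n=n_L$.

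\begin{prop}[Lebesgue case]\label{prop:leb}
$\displaystyle\lim_{L\to\infty}\int_0^1\varphi(X_L)\de\alpha=\int\varphi\de\Lambda$.
\end{prop}
\begin{proof}
The function $\Psi(u,v)=\int_{-1}^1\varphi(u,v,y)\,(v+uy)^{-2}\de y$ is
continuous and has compact support in $\{0<u<1<v\}$. We integrate the $n$-th
term of (\ref{eq:unfold}) over the cylinder of each word of length $n$. By
(\ref{eq:cyl}), Lemma \ref{lem:pairs} and M\"obius inversion,
\[
\int_0^1\varphi(X_L)\de\alpha
=\frac{1}{L^2}\sum_{(r,q)\in\Pairs}\Psi\Big(\frac rL,\frac qL\Big)
=\sum_{\ell\text{ odd}}\frac{\mu_{\mathrm{M}}(\ell)}{\ell^2}
\Bigg[\frac{\ell^2}{L^2}\sum_{\substack{r,q\geq1\\ r+q\text{ odd}}}
\Psi\Big(\frac{\ell r}{L},\frac{\ell q}{L}\Big)\Bigg],
\]
where $\mu_{\mathrm{M}}$ is the M\"obius function. For fixed $\ell$ the bracket
is a Riemann sum over half of a square grid, and it tends to
$\frac12\iint\Psi$. If $\Psi$ vanishes outside $[0,A]^2$, the inner sum has at
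most $(AL/\ell)^2$ non-zero terms, so the bracket is at most $A^2\max\Psi$ for
all $\ell$ and $L$. Finally
$\sum_{\ell\text{ odd}}\mu_{\mathrm{M}}(\ell)\,\ell^{-2}=\frac43\,\zeta(2)^{-1}=8/\pi^2$.
By dominated convergence the limit is
$\frac{4}{\pi^2}\iint\Psi=\int\varphi\de\Lambda$.
\end{proof}

\section{Reduction to the Lebesgue Case}\label{sec:reduction}
\subsection{Restarting after a Large Partial Quotient}
Let $w$ be a word of length $m$ and let $\alpha$ be uniformly distributed in
$\C[w]$. By (\ref{eq:cyl}) and the convexity of $t\mapsto t^{-2}$, the remainder
$\beta=T^m\alpha=|y_m|$ has probability density
\begin{equation}\label{eq:rho}
\rho_w(\beta)=\frac{1-\eta_m^2}{2}
\left(\frac{1}{(1+\eta_m\beta)^2}+\frac{1}{(1-\eta_m\beta)^2}\right)
\geq1-\eta_m^2,\qquad 0<\beta<1.
\end{equation}
For $0<\eps\leq\frac12$ put
\[
\delta(\eps)=\sup\big\{|\varphi(su,tv,y)-\varphi(u,v,y)|:\:(u,v,y)\in\R^3,\
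|s-1|\leq\eps,\ |t-1|\leq\eps\big\}.
\]
Since $\varphi$ is continuous with compact support, $\delta(\eps)\to0$ as
$\eps\to0$. The next Lemma is the key step. It shows that Proposition
\ref{prop:leb} remains almost true on any cylinder whose last partial quotient
is large.

\begin{lem}[Restart]\label{lem:restart}
If $w$ is a word of length $m$ with $\eta_m\leq\eps$, then
\[
\limsup_{L\to\infty}\left|\frac{1}{|\C[w]|}\int_{\C[w]}\varphi(X_L)\de\alpha
-\int\varphi\de\Lambda\right|\leq2\delta(\eps)+\eps^2.
\]
\end{lem}
\begin{proof}
Let $q_{m-1},q_m$ be the last two denominators of $w$, let $L\geq q_m$ and put
$L'=L/q_m$. For irrational $\alpha\in\C[w]$ and $\beta=T^m\alpha$ we have
\[
q_{m+j}(\alpha)=q_m\,q_j(\beta)+\xi_m(\alpha)\,q_{m-1}\,p_j(\beta),\qquad j\geq0.
\]
Indeed, the two sides agree for $j=0,1$ and obey the same recurrence for
$j\geq2$. As $0\leq p_j(\beta)\leq q_j(\beta)$, it follows that
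\[
\frac{q_{m+j}(\alpha)}{L}=s_j\,\frac{q_j(\beta)}{L'}
\qquad\text{with}\qquad|s_j-1|\leq\eta_m\leq\eps.
\]
Moreover $y_{m+j}(\alpha)=y_j(\beta)$ for $j\geq1$.

Now expand $\varphi(X_L(\alpha))$ and $\varphi(X_{L'}(\beta))$ by
(\ref{eq:unfold}). In the first series the terms with $n\leq m$ vanish, because
$q_m\leq L$. For $j\geq1$, its $(m+j)$-th term is within $\delta(\eps)$ of the
$j$-th term of the second series. Each series has at most one non-zero term,
and therefore
\[
\big|\varphi(X_L(\alpha))-\varphi(X_{L'}(\beta))\big|\leq2\delta(\eps).
\]
Put $g=\varphi\circ X_{L'}$. The mean of $\varphi(X_L)$ over $\C[w]$ is thus
within $2\delta(\eps)$ of $\int_0^1g\,\rho_w\de\beta$. Integrating
(\ref{eq:rho}) against $g$ and against $1-g$ shows that this integral is within
$\eps^2$ of $\int_0^1g\de\beta$. As $L\to\infty$ we have $L'\to\infty$, so
$\int_0^1g\de\beta\to\int\varphi\de\Lambda$ by Proposition \ref{prop:leb}.
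\end{proof}

\subsection{Occurrence of Large Partial Quotients}
It remains to check that the cylinders of Lemma \ref{lem:restart} cover almost
all of $(0,1)$. We use a density-point argument of the kind that goes back to
K.~Knopp \cite{Knopp}.

\begin{lem}[Large partial quotients occur]\label{lem:large}
For $0<\eps\leq\frac12$, the set
$B=\{\alpha\in\I:\:\eta_m(\alpha)>\eps\text{ for all }m\in\N\}$ has Lebesgue
measure zero.
\end{lem}
\begin{proof}
Fix $\alpha\in\I$. We claim that $\eta_m(\alpha)\leq\frac12$ for infinitely many
$m$. If not, (\ref{eq:eta}) gives $\omega_m=(1,-1)$ for all large $m$. For such
$m$ the numbers $x_m=T^m\alpha$ satisfy $x_{m+1}=2-1/x_m$, that is,
$\frac{1}{1-x_{m+1}}=\frac{1}{1-x_m}-1$. This is impossible, since
$\frac{1}{1-x_m}$ is always positive.

Take $m\geq1$ with $\eta_m(\alpha)\leq\frac12$, and let $w$ be the word of length
$m$ with $\alpha\in\C[w]$. By (\ref{eq:rho}), the irrational points $\alpha'$
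with $T^m\alpha'<\eps/3$ fill a proportion at least
$\frac34\cdot\frac\eps3=\frac\eps4$ of $\C[w]$. At these points
$1/\eta_{m+1}>2k_{m+1}-1>3/\eps-2>1/\eps$, so they lie outside $B$. By
(\ref{eq:cyl}) the intervals $\C[w]$ shrink to $\alpha$ as $m\to\infty$. Hence no
$\alpha\in\I$ is a density point of $B$, and $|B|=0$ by the Lebesgue density
theorem.
\end{proof}

\section{Proof of the Limit Theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:X}]
Fix $0<\eps\leq\frac12$ and stop each expansion at the first $m\geq1$ with
$\eta_m\leq\eps$. Let $\mathfrak{C}_\eps$ be the countable family of cylinders of
the words so obtained. These cylinders are disjoint, and by Lemma
\ref{lem:large} they cover almost all of $(0,1)$. By (\ref{eq:cyl}), each of
them has measure at most $2/q_m\leq2\eta_m\leq2\eps$.

Let $f_\eps$ be the function which on each $\C\in\mathfrak{C}_\eps$ equals the
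mean of $f$ over $\C$. Then $\|f-f_\eps\|_{1}\to0$ as $\eps\to0$. For $f$
continuous on $[0,1]$, as the density of $\mu$ is, this follows from uniform
continuity. For general $f$ it follows by approximation, since
$f\mapsto f_\eps$ is a linear contraction of $L^1$. We have
\[
\int_0^1\varphi(X_L)\,f_\eps\de\alpha
=\sum_{\C\in\mathfrak{C}_\eps}\Big(\int_\C f\de\alpha\Big)\cdot
\frac{1}{|\C|}\int_\C\varphi(X_L)\de\alpha.
\]
The weights $\int_\C f$ do not depend on $L$ and have sum $1$, and the means lie
in $[0,1]$. We may therefore apply Lemma \ref{lem:restart} term by term, which
gives
\[
\limsup_{L\to\infty}\left|\int_0^1\varphi(X_L)\,f\de\alpha-\int\varphi\de\Lambda\right|
\leq\|f-f_\eps\|_1+2\delta(\eps)+\eps^2.
\]
Letting $\eps\to0$ we get $\int_0^1\varphi(X_L)f\de\alpha\to\int\varphi\de\Lambda$.

Given an open set $U\subset\R^3$, take the supremum over all $\varphi$ supported
in $U\cap D$. This yields
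$\liminf_{L\to\infty}\int_{\{X_L\in U\}}f\de\alpha\geq\Lambda(U)$. Since $\Lambda$
is a probability measure, weak convergence follows from the portmanteau theorem.
\end{proof}

To obtain the Main Theorem, we only have to express the entries in terms of
$X_L$.

\begin{proof}[Proof of the Main Theorem]
Write $d_j=(\kappa_j,e_j)$. Consider the words
\[
w^-=(\kappa_0,e_{-1},\kappa_{-1},\ldots,e_{1-N_1},\kappa_{1-N_1}),\qquad
w^+=(\kappa_1,e_1,\ldots,e_{N_2-1},\kappa_{N_2})
\]
of lengths $N_1$ and $N_2$, and the open intervals
\[
I_d=\C[w^-],\qquad J_d=\big\{e_0\,h_{w^+}(e_{N_2}t):\:0<t<1\big\}.
\]
As $d$ ranges over $\Omega^{N_1+N_2}$, the rectangles $I_d\times J_d$ are
disjoint and cover almost all of $(0,1)\times(-1,1)$. Hence the formula
\[
\mathrm{P}_{N_1,N_2}\big(E\times\{d\}\big)
=\Lambda\big(\{(u,v,y):\:v\in E,\ u/v\in I_d,\ y\in J_d\}\big),
\qquad E\subset(1,\infty)\text{ Borel},
\]
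defines a probability measure.

Since $y_n=\xi_nT^n\alpha$, we have $y_n\in J_d$ if and only if $\xi_n=e_0$ and
$\omega_{n+j}=d_j$ for $1\leq j\leq N_2$. If $n\geq N_1$, iterating
(\ref{eq:eta}) gives
\[
\eta_n=h_w(\xi_{n-N_1}\eta_{n-N_1})\in\C[w],\qquad
w=(k_n,\xi_{n-1},k_{n-1},\ldots,\xi_{n+1-N_1},k_{n+1-N_1}).
\]
So $\eta_n\in I_d$ if and only if $w=w^-$, that is, $k_n=\kappa_0$ and
$\omega_{n+j}=d_j$ for $-N_1<j<0$. If $1\leq n<N_1$, the same iteration gives
$\eta_n=h_w(0)$ for a word $w$ of length $n$. Then $\eta_n\notin I_d$, because
$I_d\subset h_{w'}\big((-1,1)\smallsetminus\{0\}\big)$, where $w'$ is the initial
word of $w^-$ of length $n$.

Taking $n=n_L$, we see that the event in (\ref{eq:main}) is exactly
$\{X_L\in U\}$, where
\[
U=\{(u,v,y):\:a<v<b,\ u/v\in I_d,\ y\in J_d\}.
\]
The boundary of $U$ lies in finitely many planes, so it is $\Lambda$-null. By
Theorem \ref{thm:X}, applied to the density of $\mu$, the measure
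$\mu(\{X_L\in U\})$ tends to
$\Lambda(U)=\mathrm{P}_{N_1,N_2}\big((a,b)\times\{d\}\big)$. The same argument
gives (\ref{eq:main}), with the same limit, for every absolutely continuous
probability measure in place of $\mu$.
\end{proof}

\end{document}
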